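\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amscd,amssymb,amsmath,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Kp}{\mathscr K}
\newcommand{\KU}{\mathbf K}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\otimes}
\newcommand{\bnu}{\boldsymbol\nu}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Bott periodicity and coarse decomposability]
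{Bott periodicity, quantitative assembly maps and coarse decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oyono-Oyono and Yu proved that uniform quantitative assembly map estimates for
families of finite metric spaces are stable under coarse decomposition. We give a
short proof, which needs no bounded geometry hypothesis. The assembly maps of a
family are identified with the map induced in ordinary $K$-theory by the inclusion
of an ideal, and the $K$-theory of the quotient is shown to vanish by deforming a
Bott loop.
\end{abstract}
\maketitle

\begin{flushleft}
{\it Keywords: quantitative $K$-theory, assembly maps, finite decomposition
complexity, Alexander duality, Bott periodicity.}
\end{flushleft}

\tableofcontents

\section*{Introduction}

The Novikov conjecture predicts that the higher signatures of a closed oriented
manifold depend only on its oriented homotopy type. Higher index theory relates it
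to the large scale geometry of the fundamental group. Yu proved it in this way for
groups with finite asymptotic dimension and a finite classifying space \cite{y},
by cutting and pasting in a version of $K$-theory that records propagation.
Oyono-Oyono and Yu developed this quantitative $K$-theory for general filtered
$C^*$-algebras \cite{oy1}. In \cite{oy2} they attached to a finite metric space
$X$ and a $C^*$-algebra $A$ assembly maps from the $K$-homology of the Rips
complexes of $X$ to the quantitative $K$-theory of $A\ts\Kp(\ell^2(X))$. The
quantitative assembly map estimates, or QAM-estimates, say that these maps become
bijective after a change of scale. If they hold uniformly for the finite subsets of
a discrete space with bounded geometry, that space satisfies the coarse
Baum--Connes conjecture.

The main theorem of \cite{oy3} asserts that uniform QAM-estimates are stable under
the coarse decompositions of Guentner, Tessera and Yu \cite{gty}. Its proof factors
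the assembly maps through a quantitative index map and shows that this map is
invertible at small propagation. It then runs separate controlled five lemma
arguments for injectivity and surjectivity. Its hardest step is a comparison of the
Mayer--Vietoris boundary maps of $K$-homology and of quantitative $K$-theory.

Our purpose is to prove the same theorem (Theorem \ref{thm-main}) with none of
these steps. Since the dimension of the Rips complexes never enters, the bounded
geometry hypothesis of \cite{oy3} can be dropped.

The proof rests on two observations. Cut the Euclidean space $\R^X$ into chambers,
one for each $w\in X$, according to which coordinate is largest. Inside
$C_0(\R^X)\ts\Kp(\ell^2(X))$, consider the functions whose values on the closed
chamber of $w$ are supported in the ball of radius $r$ about $w$, for every $w$.
By Alexander duality, this subalgebra computes the $K$-homology of $X$ at scale
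$r$. Taking a product over a sequence of spaces and letting $r$ grow, we get an
ideal $\J$ in a $C^*$-algebra $\B$. The first observation is that its inclusion
is the assembly map. So the QAM-estimates just say that $K_*(\B/\J)=0$.

The second observation concerns the Bott loop $e^{2\pi is}q+1-q$ of a projection
$q$. A coarse decomposition provides a slowly varying function $h:X\to[0,1]$.
Instead of letting $s$ run from $0$ to $1$ through constants, let it run from $0$
to $h$ and then from $h$ to $1$. Each half of the new loop lives on one half of the
decomposition, and the midpoint lives on the overlap. The loop is therefore trivial
as soon as the quotients attached to the pieces have zero $K$-theory.

Several ideas come from earlier work. The use of products to turn quantitative
statements into a single isomorphism is from \cite{oy1,oy2}; see also \cite{z}.
Reducing an assembly problem to a vanishing statement is the strategy of
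\cite{y,gwy}. There the obstruction is built from localization algebras, and Deng
and Toyota \cite{dt} treat decompositions for the quantitative coarse Baum--Connes
conjecture in that framework. Willett \cite{w} showed that the vanishing step can
be done in ordinary $K$-theory. Our Lemma \ref{lem-loop} is a variant of his
Theorem 1.2, with the loop argument in place of his boundary classes. Lemma
\ref{lem-duality} is an explicit form of the classical duality between
$K$-homology and $K$-theory (see \cite{kks}). The algebras defined by chambers are
modelled on those that Kasparov and Skandalis associate to simplicial complexes
\cite{ks}.

We use no result of \cite{oy3}. Besides standard $K$-theory and $KK$-theory
\cite{bl,c}, we quote two general facts from \cite{oy1,oy2}: a formula for
products (Proposition \ref{prop-product}), and the action of $KK$-theory by which
the assembly maps are defined (Theorem \ref{thm-tensor}).

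\medbreak
{\it Outline of the paper.}
Section \ref{sec-K} collects what we need about quantitative $K$-theory. Section
\ref{sec-QAM} states the main theorem and applies it to finite decomposition
complexity. Section \ref{sec-ideal} realizes the assembly map as the inclusion of
an ideal. Section \ref{sec-proof} contains the loop argument and the proof of the
main theorem.

\section{Background on quantitative $K$-theory}\label{sec-K}

This section recalls the definitions and then removes the control parameters by
passing to a limit. Tensor products are spatial, and $\Kp=\Kp(H)$ for a separable
infinite dimensional Hilbert space $H$.

\subsection{The quantitative groups}
A filtration of a $C^*$-algebra $B$ is an increasing family $(B_r)_{r>0}$ of closed
self-adjoint subspaces with dense union, such that $B_rB_s\subseteq B_{r+s}$ and
such that each $B_r$ contains the unit if there is one. Elements of $B_r$ have
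\emph{propagation} $r$. A tensor product $A\ts B$ is filtered by the closed
subspaces $A\ts B_r$. An $\eps$-$r$-projection is a self-adjoint matrix $p$ over
$B_r$ with $\|p^2-p\|<\eps$. For unital $B$, an $\eps$-$r$-unitary is a matrix $u$
over $B_r$ with $\|u^*u-1\|<\eps$ and $\|uu^*-1\|<\eps$. We identify $p$ with
$p\oplus0$ and $u$ with $u\oplus1$.

Let $0<\eps<1/100$ and let $B$ be unital. The group $K_0^{\eps,r}(B)$ consists of
classes $[p,l]$, with $p$ an $\eps$-$r$-projection and $l\in\mathbb N$. We have
$[p,l]=[p',l']$ if, for some $k$, a path of $25\eps$-$r$-projections joins
$p\oplus I_{k+l'}$ to $p'\oplus I_{k+l}$. The group $K_1^{\eps,r}(B)$ consists of
$\eps$-$r$-unitaries modulo paths of $25\eps$-$2r$-unitaries. For non-unital $B$
one works in the unitization $B^+$, and requires $l$ to be the number of
eigenvalues greater than $1/2$ of the scalar part of $p$. Increasing $\eps$ and $r$
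gives the \emph{structure maps}.

A \emph{controlled morphism} is a system of homomorphisms, defined for small $\eps$
and compatible with the structure maps, that takes parameters $(\eps,r)$ to
parameters $(\alpha\eps,k_\eps r)$. Two controlled morphisms are \emph{equivalent}
if they agree after a further enlargement of this form. A \emph{controlled
isomorphism} is one that is invertible up to equivalence.

The groups above are those of \cite{oy3}. The earlier papers allow smaller errors
along paths. The identity on representatives is a controlled isomorphism between
the two versions, so the results we quote hold for both.

\subsection{Countable families}
For a countable family $B=(B_n)$ of filtered $C^*$-algebras, put
$$\KU_*^\eps(B)=\varinjlim_r\prod_nK_*^{\eps,r}(B_n).$$
Operations on families are always performed term by term, and we usually omit the
index $n$. The next lemma is a form of the rescaling in \cite[Section 1.2]{oy3}.

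\begin{lemma}\label{lem-eps}
For $0<\eps'\leq\eps<1/100$, the map $\KU_*^{\eps'}(B)\to\KU_*^\eps(B)$ is
bijective.
\end{lemma}

\begin{proof}
The compact set $\{s\in\R:|s^2-s|\leq25\eps\}$ omits $1/2$. Choose a real
polynomial $f$, with $f(0)=0$ and $f(1)=1$, that is within $\eps'/4$ of the
characteristic function of $(1/2,\infty)$ on this set. The operation
$p\mapsto f(p)$ respects block sums, multiplies propagation by a fixed constant,
and reduces an error $25\eps$ to $\eps'$. If $p$ has error less than
$\eps''\in\{\eps',\eps\}$, then so does the whole segment from $p$ to $f(p)$, by
functional calculus. Applying $f$ to representatives therefore proves
surjectivity, and applying it to paths proves injectivity. In odd degree use
$u\mapsto uf(u^*u)$, where $f$ is now a real polynomial with $f(1)=1$ and
$|\sqrt s\,f(s)-1|<\eps'/4$ on $[3/4,5/4]$.
\end{proof}

We may thus write $\KU_*(B)$. A family of controlled morphisms with a common
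control $(\alpha,k)$ induces a homomorphism of these groups, and uniformly
equivalent families induce the same one.

Let $B^\infty$ be the closure of $\bigcup_r\prod_n(\Kp\ts B_n)_r$ in the
$C^*$-algebra of bounded families $\prod_n\Kp\ts B_n$.

\begin{proposition}[{\cite[Sections 2.3 and 2.4]{oy2}}]\label{prop-product}
Evaluation at the coordinates, followed by Morita equivalence, is a controlled
isomorphism $K_*^{\eps,r}(B^\infty)\to\prod_nK_*^{\eps,r}(B_n)$.
\end{proposition}

This expresses the familiar fact that, after enlarging matrices, a homotopy can be
replaced by one with a universal Lipschitz constant. By approximating projections,
unitaries and their homotopies by elements of finite propagation, we have
$\varinjlim_rK_*^{\eps,r}(B^\infty)=K_*(B^\infty)$. Hence
\begin{equation}\label{eq-product}
K_*(B^\infty)\cong\KU_*(B).
\end{equation}
Being given by evaluation, this isomorphism is natural for families of
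homomorphisms that send propagation $r$ to a propagation depending only on $r$.
For the trivial filtration $D_r=D$ it reads
$K_*(\prod\Kp\ts D)\cong\prod K_*(D)$.

\subsection{The action of $KK$-theory}

\begin{theorem}[{\cite[Theorems 4.4 and 4.5]{oy1}}]\label{thm-tensor}
There is a universal control $(\alpha,k)$ such that, for every filtered
$C^*$-algebra $M$, each $\xi\in KK_*(A,A')$ defines a controlled morphism
$$\T(\xi)=\bigl(\tau^{\eps,r}(\xi):K_*^{\eps,r}(A\ts M)\longrightarrow
K_*^{\alpha\eps,k_\eps r}(A'\ts M)\bigr)$$
of the same degree as $\xi$. It is additive in $\xi$ and natural for homomorphisms
in $A$ and in $A'$. Up to equivalences with universal control, $\T(1_A)$ is the
identity and, for separable coefficient algebras,
$\T(\xi\ts_{A'}\xi')=\T(\xi')\T(\xi)$.
\end{theorem}

So, for a fixed family $M$, the functor $A\mapsto\KU_*(A\ts M)$ on families of
separable $C^*$-algebras extends from homomorphisms to $KK$-classes.

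Let $D$ and $E$ be families of separable $C^*$-algebras, and let
$\phi:D\to E\ts M$ be a family of homomorphisms whose ranges have uniformly bounded
propagation. Applying $1_A\ts\phi$ to projections gives
$$\phi_\#:\prod K_0(A\ts D)\longrightarrow\KU_0(A\ts E\ts M).$$
The usual argument for natural transformations shows that $\phi_\#$ respects
Kasparov products.

\begin{lemma}\label{lem-natural}
Let $A$ and $A'$ be families of separable $C^*$-algebras. For
$\xi\in\prod KK_0(A,A')$ and $\eta\in\prod K_0(A\ts D)$,
$$\phi_\#(\eta\ts_A\xi)=\T(\xi\ts1_E)\,\phi_\#(\eta).$$
\end{lemma}

\begin{proof}
This is clear if $\xi$ is a family of homomorphisms. By functoriality, the families
$\xi$ for which it holds are closed under products and inverses. In Cuntz's picture
\cite{c}, every class in $KK_0(A,A')$ is represented by homomorphisms
$A\leftarrow qA\to\Kp\ts A'\leftarrow A'$ in which the two backward arrows are
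$KK$-equivalences. Apply this to each term of $\xi$.
\end{proof}

\section{QAM-estimates and coarse decomposition}\label{sec-QAM}

We now recall the estimates, restate them in terms of $\KU_*$, and state the main
theorem.

\subsection{The assembly maps and their estimates}
Let $Z$ be a finite metric space and put $M_Z=\Kp(\ell^2(Z))$. A matrix $(a_{xy})$
has propagation $r$ if $a_{xy}=0$ whenever $d(x,y)>r$. The Rips complex $P_d(Z)$
consists of the probability vectors $z\in\R^Z$ whose support has diameter at most
$d$. For any probability vector $z$, let $p(z)\in M_Z$ be the projection onto the
unit vector $(\sqrt{z_x})_{x\in Z}$. This defines a projection
$p\in C(P_d(Z))\ts M_Z$ of propagation $d$.

Write $K_*(L,A)=KK_*(C(L),A)$ for a finite complex $L$. For
$r\geq r_{d,\eps}:=2dk_{\eps/\alpha}$, the quantitative assembly map is
$$\nu^{\eps,r,d}:K_*(P_d(Z),A)\to K_*^{\eps,r}(A\ts M_Z),\qquad
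\xi\mapsto\tau^{\eps/\alpha,\,r/k_{\eps/\alpha}}(\xi)[p,0].$$
It is natural in $A$, and compatible with the structure maps and with increasing
$d$.

\begin{definition}
A family $\X$ of finite metric spaces satisfies uniformly the QAM-estimates if the
following two statements hold for every $\eps\in(0,1/200)$.
\begin{itemize}
\item[(QI)] Given $d$ and $r\geq r_{d,\eps}$, there is $d'\geq d$ such that, for
all $Z\in\X$ and all $C^*$-algebras $A$, the kernel of $\nu^{\eps,r,d}$ maps to
zero in $K_*(P_{d'}(Z),A)$.
\item[(QS)] Given $r$, there are $d$ and $r'\geq\max(r,r_{d,\eps})$ such that, for
all $Z\in\X$ and all $C^*$-algebras $A$, the range of $\nu^{\eps,r',d}$ contains
the image of $K_*^{\eps,r}(A\ts M_Z)$.
\end{itemize}
\end{definition}

The source and the target of $\nu^{\eps,r,d}$ are the direct limits of the
corresponding groups for the separable subalgebras of $A$, since every cycle and
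every homotopy is defined over such a subalgebra. It is therefore enough to test
(QI) and (QS) on separable algebras. \emph{From now on all coefficient algebras $A$
are separable.} Empty spaces contribute zero groups and will be discarded.

For countable families $Z=(Z_n)$ and $A=(A_n)$, the assembly maps combine into
$$\bnu:\varinjlim_d\prod K_*(P_d(Z),A)\longrightarrow\KU_*(A\ts M_Z),\qquad
\bnu(\xi)=\T(\xi)[p].$$

\begin{lemma}\label{lem-QAM}
A family $\X$ satisfies uniformly the QAM-estimates if and only if $\bnu$ is
bijective for every countable family $Z$ of members of $\X$, with repetitions
allowed, and every family $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-eps}, we may compute $\KU_*$ with any given $\eps$. Then (QI)
gives injectivity and (QS) gives surjectivity.

Suppose that (QI) fails for $(\eps,r,d)$. For each $n\geq1$ choose $Z_n$, $A_n$ and
$\xi_n\in\ker\nu^{\eps,r,d}$ with nonzero image in $K_*(P_{d+n}(Z_n),A_n)$. Then
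$(\xi_n)$ is a nonzero element of $\ker\bnu$.

Suppose that (QS) fails for $(\eps,r)$, and put $r_n=\max(n,r,r_{n,\eps})$. Choose
$Z_n$, $A_n$ and $\eta_n\in K_*^{\eps,r}(A_n\ts M_{Z_n})$ whose image is not in the
range of $\nu^{\eps,r_n,n}$. An equality $(\eta_n)=\bnu(\xi)$ would hold at some
finite scales $d$ and $r'$, which contradicts this choice for $n\geq\max(d,r')$.
\end{proof}

\subsection{The main theorem}

\begin{definition}
Let $R>0$. A family $\X$ of metric spaces is $R$-decomposable with respect to a
family $\Y$ if every $X\in\X$ can be written $X=X^{(1)}\cup X^{(2)}$, where each
$X^{(i)}$ is a union of members of $\Y$ at mutual distances greater than $R$.
\end{definition}

Let $\widetilde\Y$ denote the family of all subsets of members of $\Y$.

\begin{theorem}\label{thm-main}
Let $\X$ be a family of finite metric spaces. Suppose that, for each $R>0$, it is
$R$-decomposable with respect to some family $\Y$ of finite metric spaces such that
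$\widetilde\Y$ satisfies uniformly the QAM-estimates. Then $\X$ satisfies uniformly
the QAM-estimates.
\end{theorem}

With the additional hypothesis that each $\Y$ has uniformly bounded geometry, this
is \cite[Theorem 2.13]{oy3}. The proof is given in Section \ref{sec-proof}.

\subsection{Application to finite decomposition complexity}
A class of families is closed under coarse decomposition if it contains every
family which, for each $R$, is $R$-decomposable with respect to some family in the
class. The families with \emph{finite decomposition complexity} form the smallest
such class containing the families of uniformly bounded diameter \cite{gty}.

\begin{corollary}
If $\X$ has finite decomposition complexity, then the finite subsets of its members
satisfy uniformly the QAM-estimates.
\end{corollary}

\begin{proof}
Decompositions restrict to finite subsets. So, by Theorem \ref{thm-main}, the class
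of families for which the conclusion holds is closed under coarse decomposition.
It contains the families of uniformly bounded diameter by Example
\ref{ex-bounded} below.
\end{proof}

\section{$K$-homology and the inclusion of an ideal}\label{sec-ideal}

In this section we show that $\bnu$ is bijective exactly when a certain quotient
algebra has zero $K$-theory. Decompositions play no part here.

\subsection{Alexander duality}
Let $\Sigma$ be a set of even cardinality $N>0$ and let $V=\R^\Sigma$. For $t\in V$
put
$$m(t)=\{w\in\Sigma:t_w=\max t\}.$$
We realize a simplicial complex $L$ with vertices in $\Sigma$ as a set of
probability vectors in $V$, and set
$$U(L)=\{t\in V:m(t)\text{ is a simplex of }L\}.$$
This set is open, because $m(t')\subseteq m(t)$ for $t'$ near $t$. Let
$\Omega=(-1/N,0)^\Sigma$. For every probability vector $z$,
\begin{equation}\label{eq-support}
t-z\in\Omega\quad\Longrightarrow\quad m(t)\subseteq\supp z.
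\end{equation}
Indeed, $\max z\geq1/N$ gives $\max t>0$, whereas $t$ is negative outside
$\supp z$.

Fix a generator $\beta$ of $K_0(C_0(\Omega))$. Its extension by zero, also written
$\beta$, is an invertible element of $KK_0(\C,C_0(V))$. By \eqref{eq-support},
sending $g$ to the function $(z,t)\mapsto g(t-z)$ defines a homomorphism
$C_0(\Omega)\to C_0(L\times U(L))$. Let $\Delta_L$ be the image of $\beta$.

\begin{lemma}\label{lem-duality}
The map
$$\Phi_L:K_*(L,A)\to K_*(A\ts C_0(U(L))),\qquad
\xi\mapsto\Delta_L\ts_{C(L)}\xi,$$
is an isomorphism, natural for inclusions of complexes.
\end{lemma}

\begin{proof}
For $L'\subseteq L$, the restriction of $\Delta_L$ to $L'\times U(L)$ is the
extension by zero of $\Delta_{L'}$. This gives naturality.

We argue by induction on the number of simplices, starting from the empty complex.
Let $L'$ be obtained from $L$ by removing a maximal simplex $\sigma$. Put $U=U(L)$,
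$U'=U(L')$ and
$$E=L\setminus L'=\{z:\supp z=\sigma\},\qquad
F=U\setminus U'=\{t:m(t)=\sigma\}.$$
By \eqref{eq-support}, the functions $g(t-z)$ vanish on $L'\times F$. So $\beta$
defines a class on $G=(L\times U)\setminus(L'\times F)$. The complement in $G$ of
the open set $E\times U'$ is the disjoint union of the closed sets $L'\times U'$
and $E\times F$. Our class restricts to $\Delta_{L'}$ on the first, and we call
$\Delta$ its restriction to the second. By exactness,
\begin{equation}\label{eq-boundary}
\partial\Delta_{L'}+\partial\Delta=0\quad\text{in }K_1(C_0(E\times U')),
\end{equation}
where the boundary maps are those of the pairs $(L,L')\times U'$ and
$E\times(U,F)$. Put $\Phi(\xi)=\Delta\ts_{C_0(E)}\xi$ and compare the two six-term
sequences:
$$\begin{CD}
K_*(L',A)@>>>K_*(L,A)@>>>KK_*(C_0(E),A)\\
@V\Phi_{L'}VV@V\Phi_LVV@V\Phi VV\\
K_*(A\ts C_0(U'))@>>>K_*(A\ts C_0(U))@>>>K_*(A\ts C_0(F)).
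\end{CD}$$
The left square commutes by naturality. The right one commutes because $\Delta_L$
restricts on $L\times F$ to the extension by zero of $\Delta$. The boundary maps
are Kasparov products with the classes of the two extensions, so the remaining
square commutes up to sign by \eqref{eq-boundary}. It now suffices to show that
$\Phi$ is bijective.

The sets $E$ and $F$ are open convex subsets of affine spaces with complementary
directions: the vectors supported in $\sigma$ with sum zero, and the vectors
constant on $\sigma$. Hence $(z,t)\mapsto t-z$ is an open embedding
$E\times F\to V$. Its range contains every $v\in\Omega$. Indeed, put
$c=(1+\sum_{w\in\sigma}v_w)/|\sigma|>0$ and define $z\in E$ by $z_w=c-v_w$ for
$w\in\sigma$. Then $z+v$ equals $c$ on $\sigma$ and is negative elsewhere, so it
lies in $F$. Thus $\Delta$ is the extension by zero of a Bott generator from an
open cell in $E\times F\cong\R^N$. Up to sign it is the exterior product of the
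Bott generators of $E$ and $F$, and $\Phi$ is bijective by Bott periodicity.
\end{proof}

\subsection{The ideal}
Let $Z$ be a nonempty subset of a finite metric space $\Sigma$ of even cardinality.
We call $\Sigma$ an \emph{ambient space} for $Z$. Every finite metric space has
one, obtained by adding at most one point. With $V=\R^\Sigma$, put
$B=C_0(V)\ts M_Z$. For $x\in Z$ and $r>0$ define
\begin{align*}
U_{x,r}&=\{t\in V:d(w,x)\leq r\text{ for all }w\in m(t)\},\\
J_r&=\{f\in B:f_{xy}\in C_0(U_{x,r}\cap U_{y,r})\text{ for all }x,y\in Z\}.
\end{align*}
The sets $U_{x,r}$ are open, and $J_r$ is the hereditary $C^*$-subalgebra of $B$
generated by the diagonal algebra $\bigoplus_xC_0(U_{x,r})$. The triangle
inequality gives
\begin{equation}\label{eq-ideal}
J_r\subseteq B_{2r},\qquad B_sJ_r\subseteq J_{r+s}.
\end{equation}

Now let $Z$, $\Sigma$ and $A$ be countable families, and set
$$\B=(A\ts B)^\infty,\qquad
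\J=\overline{\bigcup_r\prod\Kp\ts A\ts J_r},\qquad\Q=\B/\J.$$
By \eqref{eq-ideal}, $\J$ is indeed an ideal of $\B$. We write $j:\J\to\B$ for the
inclusion. By \eqref{eq-product} and continuity of $K$-theory,
\begin{equation}\label{eq-KJ}
K_*(\B)=\KU_*(A\ts C_0(V)\ts M_Z),\qquad
K_*(\J)=\varinjlim_r\prod K_*(A\ts J_r).
\end{equation}

If $z\in P_d(Z)$ and $t-z\in\Omega$, then $t\in U_{x,d}$ for every $x\in\supp z$,
by \eqref{eq-support}. So we have homomorphisms
$$\psi_d:C_0(\Omega)\to C(P_d(Z))\ts J_d,\qquad\psi_d(g)(z,t)=g(t-z)\,p(z).$$
They are compatible with increasing $d$. The maps
$\xi\mapsto\psi_{d*}\beta\ts_{C(P_d(Z))}\xi$ therefore define
$$\theta:\varinjlim_d\prod K_*(P_d(Z),A)\longrightarrow K_*(\J).$$

\begin{lemma}\label{lem-theta}
The map $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $L_d\supseteq P_d(Z)$ be the complex whose simplices are the nonempty subsets
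of the closed balls of $\Sigma$ with radius $d$ and centre in $Z$. Then
$U(L_d)=\bigcup_xU_{x,d}$, so $J_d$ is a full hereditary subalgebra of
$C_0(U(L_d))\ts M_Z$. Morita invariance and Lemma \ref{lem-duality} give
isomorphisms
$$K_*(A\ts J_d)\cong K_*(A\ts C_0(U(L_d)))\cong K_*(L_d,A),$$
compatible with increasing $d$. Fix a vertex $z_0$ of $P_d(Z)$. As a homomorphism
into $C(P_d(Z))\ts C_0(U(L_d))\ts M_Z$, the map $\psi_d$ is homotopic to
$g\mapsto g(t-z)p(z_0)$, through the maps $g\mapsto g(t-z)p((1-s)z+sz_0)$. Hence
$\theta$ is identified with the map
$$\varinjlim_d\prod K_*(P_d(Z),A)\longrightarrow\varinjlim_d\prod K_*(L_d,A)$$
induced by the inclusions.

Let $\rho:\Sigma\to Z$ send each point to a nearest point of $Z$. If $\sigma$ lies
in the ball of radius $d$ about $x\in Z$, then $\sigma\cup\rho(\sigma)$ lies in the
ball of radius $2d$ about $x$. So $\rho$ defines a simplicial map
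$L_d\to P_{4d}(Z)$. This map extends the inclusion of $P_d(Z)$, and in $L_{4d}$ it
is linearly homotopic to the inclusion of $L_d$. It therefore induces an inverse on
the limits.
\end{proof}

\subsection{Comparison with the assembly map}

\begin{lemma}\label{lem-square}
In degree zero, $j_*\circ\theta=\T(1_A\ts\beta)\circ\bnu$.
\end{lemma}

\begin{proof}
Write $P=P_d(Z)$ and let $\xi\in\prod K_0(P,A)$. The inclusions
$i:J_d\to C_0(V)\ts M_Z$ have ranges of propagation $2d$. By naturality of
\eqref{eq-product} and Lemma \ref{lem-natural},
$$j_*\theta(\xi)=i_\#(\psi_{d*}\beta\ts_{C(P)}\xi)
=\T(\xi\ts1_{C_0(V)})\,i_\#(\psi_{d*}\beta).$$
The homomorphisms $g\mapsto g(t-sz)p(z)$, for $0\leq s\leq1$, have ranges of
propagation $d$ in $C(P)\ts C_0(V)\ts M_Z$, and they join $g\mapsto g\ts p$ to
$\psi_d$. Regard $p$ as a family of homomorphisms $\C\to C(P)\ts M_Z$. This
homotopy and Lemma \ref{lem-natural} give
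$$i_\#(\psi_{d*}\beta)=p_\#(\beta)=\T(1_{C(P)}\ts\beta)[p].$$
Finally $\T(\xi\ts1_{C_0(V)})\T(1_{C(P)}\ts\beta)=\T(1_A\ts\beta)\T(\xi)$, since
both sides are $\T$ of the exterior product of $\xi$ and $\beta$.
\end{proof}

\begin{theorem}\label{thm-quotient}
Let $Z$ be a countable family of finite metric spaces, with any choice of ambient
spaces. Then $\bnu$ is bijective for all families $A$ if and only if $K_*(\Q)=0$
for all families $A$.
\end{theorem}

\begin{proof}
The group $K_*(\Q)$ vanishes if and only if $j_*$ is bijective. Since $\theta$ and
$\T(1_A\ts\beta)$ are invertible, Lemma \ref{lem-square} shows that $\bnu$ is
bijective in degree zero if and only if $j_*$ is. It remains to check that each of
these two maps, in degree one with coefficients $A$, is isomorphic to the same map
in degree zero with coefficients $SA=C_0((0,1),A)$.

For $\bnu$, take invertible classes $\zeta\in KK_1(A,SA)$ and use
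$\bnu(\xi\ts_A\zeta)=\T(\zeta)\bnu(\xi)$. For $j_*$, consider
$0\to SA\to C_0((0,1],A)\to A\to0$. This sequence stays exact when we form $\B$ or
$\J$ with these coefficients, because the contractive linear section
$a\mapsto(s\mapsto sa)$ preserves the conditions defining $B_r$ and $J_r$. In both
cases the middle term has zero $K$-theory, by \eqref{eq-KJ} and the contractibility
of $C_0((0,1],A)$. So the two boundary maps are isomorphisms, and they commute with
$j_*$.
\end{proof}

\begin{example}\label{ex-bounded}
If the spaces $Z_n$ have uniformly bounded diameter, we can choose ambient spaces
with the same property. Then $J_r=B$ for some $r$ independent of $n$, and $\Q=0$.
Hence a family of finite metric spaces with uniformly bounded diameter satisfies
uniformly the QAM-estimates.
\end{example}

\section{Bott loops and coarse decomposability}\label{sec-proof}

This section proves Theorem \ref{thm-main}, using only ordinary $K$-theory. We
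write $\B(Z)$, $\J(Z)$ and $\Q(Z)$ to indicate the family of spaces.

\subsection{Subspaces}\label{subsec-subspaces}
Fix a countable family $X$, with ambient spaces $\Sigma$ and coefficients $A$. A
family of operators on $H\ts\ell^2(X_n)$ with uniformly bounded norm and
propagation is a multiplier of $\B(X)$, and hence of $\Q(X)$.

Suppose that for each $n$ we are given pairwise disjoint subsets $Z_{n,i}$ of
$X_n$. They form a countable family $Z$ indexed by the pairs $(n,i)$, and we give
$Z_{n,i}$ the ambient space $\Sigma_n$ and the coefficient algebra $A_n$. Block
diagonal matrices embed $\B(Z)$ in $\B(X)$. Since $U_{x,r}$ depends only on $x$,
$r$ and the ambient space, we have $\J(Z)\subseteq\J(X)$. For the same reason,
compression to the diagonal blocks, a contraction that fixes $\B(Z)$, maps $\J(X)$
into $\J(Z)$. Thus $\J(Z)=\B(Z)\cap\J(X)$, and \emph{$\Q(Z)$ is a $C^*$-subalgebra
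of $\Q(X)$}.

\begin{lemma}\label{lem-net}
Let $Y_n\subseteq X_n$, and suppose that every point of $X_n$ is within distance
$\delta$ of $Y_n$, with $\delta$ independent of $n$. If $K_*(\Q(Y))=0$, then
$K_*(\Q(X))=0$.
\end{lemma}

\begin{proof}
Choose $\rho:X_n\to Y_n$ moving points by at most $\delta$, and isometries
$(s_x)_{x\in X_n}$ of $H$ with orthogonal ranges. With $e_{yx}$ the matrix units,
the operators $\sum_xs_x\ts e_{\rho(x)x}$ define an isometry $W$ in the multiplier
algebra of $\Q(X)$. Like any conjugation by an isometric multiplier,
$a\mapsto WaW^*$ induces the identity of $K_*(\Q(X))$. Its range lies in $\Q(Y)$.
\end{proof}

\subsection{Deforming the Bott loop}
For a $C^*$-algebra $C$, let $\GL(C)$ be the union over $k$ of the groups of
invertible elements in $1+\Mat_k(C)$. Then $\pi_0(\GL(C))=K_1(C)$. Bott periodicity
is the isomorphism $K_0(C)\to\pi_1(\GL(C))$ which, for a projection
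$q\in\Mat_k(C^+)$ with scalar part $e$, sends $[q]-[e]$ to the loop
\begin{equation}\label{eq-bott}
(1+(v-1)q)(1+(v^*-1)e),\qquad v=\exp(2\pi is),\quad0\leq s\leq1.
\end{equation}

\begin{lemma}\label{lem-loop}
Let $C_1$, $C_2$ and $C_0\subseteq C_1\cap C_2$ be $C^*$-subalgebras of $C$ with
zero $K$-theory, and let $q$ and $e$ be as above. Suppose that there are
$a\in\Mat_k(C)$ and a multiplier $h$ of $C$, with $0\leq h\leq1$, such that
\begin{enumerate}
\item[(i)] $\|q-e-a\|\leq1/100$ and $\|[h,a]\|\leq1/100$;
\item[(ii)] for $f,g\in C[0,1]$, the matrix $f(h)\,a\,g(h)$ has entries in $C_1$
if $f(0)=0$, in $C_2$ if $f(1)=0$, and in $C_0$ if $f(0)=f(1)=0$.
\end{enumerate}
Then $[q]-[e]=0$ in $K_0(C)$.
\end{lemma}

\begin{proof}
Put $b=e+a$. For $(s,t)$ in the triangle $s,t\geq0$, $s+t\leq1$, put
$v=\exp(2\pi i(s+th))$. By (i) we have $\|b\|\leq2$, $\|b^2-b\|\leq4/100$ and
$\|[b,v^{\pm1}]\|\leq2\pi/100$. Hence
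$$(1+(v-1)b)(1+(v^*-1)b)-1=(v-1)(v^*-1)(b^2-b)+(v-1)[b,v^*]b$$
has norm less than $1$, and likewise with $v$ and $v^*$ exchanged. So $1+(v-1)b$ is
invertible. As $v$ commutes with $e$, the formula
$$u(s,t)=(1+(v-1)b)(1+(v^*-1)e)=1+(v-1)\,a\,(1+(v^*-1)e)$$
defines a continuous map from the triangle to $\GL(C)$, with $u(0,0)=u(1,0)=1$.

On the side $t=0$, the map $u$ is within $2/100$ of the unitary loop
\eqref{eq-bott}, so it represents $[q]-[e]$. This class is therefore also
represented by the path $\gamma_1$ along the side $s=0$, followed by the path
$\gamma_2$ along the side $s+t=1$. By (ii) and spectral permanence, $\gamma_1$ lies
in $\GL(C_1)$, $\gamma_2$ lies in $\GL(C_2)$, and their common endpoint $u(0,1)$
lies in $\GL(C_0)$.

Since $K_1(C_0)=0$, there is a path in $\GL(C_0)$ from $u(0,1)$ to $1$. Insert this
path and its reverse between $\gamma_1$ and $\gamma_2$. Our loop becomes a loop in
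$\GL(C_1)$ followed by a loop in $\GL(C_2)$. Both are null-homotopic, because
$K_0(C_1)=K_0(C_2)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let $X$ be a countable family of members of $\X$, with ambient spaces $\Sigma$ and
coefficients $A$. By Lemma \ref{lem-QAM} and Theorem \ref{thm-quotient}, we must
show that $K_*(\Q(X))=0$. Equivalently, we must show that $K_0(C)=0$ for
$C=D\ts\Q(X)$, where $D$ is $\C$ or $C_0(\R)$.

\medskip
{\bf Step 1: the decomposition.}
Let $[q]-[e]\in K_0(C)$, where $q\in\Mat_k(C^+)$ has scalar part $e$. Choose
$\tilde a\in\Mat_k(D\ts\B(X))$, of some finite propagation $r>0$, whose image $a$
is within $1/100$ of $q-e$. We view $\tilde a$ as a family of matrices indexed by
$X_n\times X_n$. Choose a positive integer $l\geq200\|\tilde a\|$ and put
$\delta=(l+1)r$.

Apply the hypothesis with $R=2\delta$. We obtain a family $\Y$ and decompositions
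$$X_n=X_n^{(1)}\cup X_n^{(2)},\qquad X_n^{(1)}=\bigsqcup_iY_{n,i},\qquad
X_n^{(2)}=\bigsqcup_{i'}Y'_{n,i'}.$$
Let $Y^+_{n,i}$ be the closed $\delta$-neighbourhood of $Y_{n,i}$ in $X_n$. For
fixed $n$ these neighbourhoods are pairwise disjoint. By Section
\ref{subsec-subspaces}, the three families
$$Z^1=(Y^+_{n,i}),\qquad Z^2=(Y'_{n,i'}),\qquad Z^0=(Y^+_{n,i}\cap Y'_{n,i'})$$
define subalgebras $C_\kappa=D\ts\Q(Z^\kappa)$ of $C$, for $\kappa=0,1,2$, with
$C_0\subseteq C_1\cap C_2$.

The members of $Z^0$, of $Z^2$ and of $(Y_{n,i})$ belong to $\widetilde\Y$. The
corresponding quotient algebras have zero $K$-theory, by Lemma \ref{lem-QAM} and
Theorem \ref{thm-quotient}. So does $\Q(Z^1)$, by Lemma \ref{lem-net} applied to
$Y_{n,i}\subseteq Y^+_{n,i}$. Hence $C_0$, $C_1$ and $C_2$ have zero $K$-theory.

\medskip
{\bf Step 2: the function $h$.}
For $x\in X_n$ put
$$h(x)=\frac1l\max\Bigl(0,\ \min\bigl(l,\ l+1-\lceil d(x,X_n^{(1)})/r\rceil
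\bigr)\Bigr),$$
with $h=0$ if $X_n^{(1)}$ is empty. As a family of diagonal matrices, $h$ is a
multiplier of $C$ with $0\leq h\leq1$. The function $lh$ takes integer values and
changes by at most $1$ between points at distance at most $r$. Let $\chi_c$ be the
characteristic function of $\{lh=c\}$, for $c\in\mathbb Z$. Then
$$[h,\tilde a]=\frac1l\Bigl(\sum_c\chi_{c+1}\tilde a\chi_c
-\sum_c\chi_{c-1}\tilde a\chi_c\Bigr).$$
The $\chi_c$ are orthogonal projections, so each sum has norm at most
$\|\tilde a\|$. Thus $\|[h,a]\|\leq2\|\tilde a\|/l\leq1/100$, and condition (i) of
Lemma \ref{lem-loop} holds.

\medskip
{\bf Step 3: the supports.}
Suppose that the $(x,y)$ entry of $f(h)\,\tilde a\,g(h)$ is nonzero, where
$x,y\in X_n$. Then $d(x,y)\leq r$ and $f(h(x))\neq0$.
\begin{itemize}
\item If $f(0)=0$, then $h(x)>0$, so $d(x,X_n^{(1)})\leq lr$. Hence $x$ and $y$ lie
in the same $Y^+_{n,i}$.
\item If $f(1)=0$, then $h(x)<1$, so $d(x,X_n^{(1)})>r$. Hence $x$ and $y$ both lie
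in $X_n^{(2)}$, and they lie in the same $Y'_{n,i'}$ because $r<R$.
\item If $f(0)=f(1)=0$, then $x$ and $y$ lie in the same
$Y^+_{n,i}\cap Y'_{n,i'}$.
\end{itemize}
So $f(h)\,\tilde a\,g(h)$, which has propagation $r$, is block diagonal for $Z^1$,
$Z^2$ or $Z^0$ respectively. This is condition (ii). Lemma \ref{lem-loop} gives
$[q]-[e]=0$, and the theorem is proved. \qed

\end{document}
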